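\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{{\bar{\mathfrak{p}}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{{\bullet\star}}
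\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\nrd}{nrd}

\begin{document}

\title[Vanishing of $\mu$-invariants and the $\fM_H(G)$-property]{Vanishing of $\mu$-invariants and the $\fM_H(G)$-property for signed Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with good supersingular reduction at $p\ge5$, and let $K$ be an imaginary quadratic field in which $p$ splits. Kleine, Matar and Sujatha gave criteria for the $\fM_H(G)$-property of the four signed Selmer groups of $E$ over the $\Z_p^2$-extension of $K$. These criteria involve the two-variable $\mu$-invariant. We prove, with no further hypothesis on $E$, $p$ or $K$, that this invariant vanishes for mixed signs. For equal signs we prove that it vanishes whenever a modified root number is $+1$.

We extend the criteria to all signs and all $\Z_p$-extensions. For the anticyclotomic extension we decide, apart from one case, whether the property holds. As applications, the classical Selmer group over the $\Z_p^2$-extension is always divisible, and the analogue of Conjecture~A of Coates and Sujatha holds over all but finitely many $\Z_p$-extensions of $K$.
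\end{abstract}

\maketitle

\part{Introduction and results}

\section{Introduction}

Throughout, $E/\Q$ is an elliptic curve with good supersingular reduction at a prime $p\ge5$, and $K$ is an imaginary quadratic field in which $p$ splits. Let $\KK_\infty$ be the $\Z_p^2$-extension of $K$, with Galois group $G$. For $\bullet,\star\in\{+,-\}$ let $X^\bs$ be the dual of Kim's signed Selmer group of $E$ over $\KK_\infty$. If $G/H\cong\Z_p$, the $\fM_H(G)$-property asks that $X^\bs/X^\bs[p^\infty]$ be finitely generated over $\Z_p[[H]]$.

The main theorem of Kleine, Matar and Sujatha \cite[Theorem~2.4]{KMS} lists conditions equivalent to this property. It applies to $H$ in a set $\mathcal H^\bs$, which for mixed signs is assumed there to be non-empty. Its last condition is available only for equal signs and under a ramification hypothesis. It also leaves open the value of $\mu_G(X^\bs)$, and whether the conditions hold for a given $H$.

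We remove the first two restrictions, and we show that $\mu_G(X^\bs)=0$ for mixed signs, and for equal signs when an explicit sign $\bar w$ is $+1$. This allows us to test the conditions for the anticyclotomic extension. The curve may have complex multiplication, its conductor may share factors with the discriminant of $K$, and $p$ may divide the class number or the Tamagawa numbers. No Heegner hypothesis is made.

\section{Notation and statement of the results}

\subsection{Notation}
Let $N$ be the conductor of $E$. Let $D$ and $\eta$ be the discriminant and the quadratic character of $K$, and write $p\cO_K=\fp\fpb$. Put $T=T_pE$ and $V=E[p]$. Inertia at $p$ acts on $V$ through a full non-split Cartan subgroup, and $G_{\Q_p}$ acts through its normaliser \cite[Proposition~12]{Se}. So $V$ is irreducible for inertia and absolutely irreducible for $G_K$, and some element of $G_{\Q^{ab}}$ acts on it as $-1$.

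Let $k/\Q_p$ be unramified of $p$-power degree, with cyclotomic layers $k_j$. Following \cite{Ko,Kim}, $\hat E^+(k_j)$ (resp.\ $\hat E^-(k_j)$) consists of the points whose trace to $k_{i+1}$ lies in $\hat E(k_i)$ for all even (resp.\ odd) $i$ with $0\le i<j$. For $w\mid p$, the union over $k$ and $j$ is $\hat E^\pm(\KK_{\infty,w})$. Then $X^\bs$ is dual to the group of classes in $H^1(\KK_\infty,E[p^\infty])$ which are locally trivial away from $p$, lie in $\hat E^\bullet\otimes\Q_p/\Z_p$ above $\fp$, and lie in $\hat E^\star\otimes\Q_p/\Z_p$ above $\fpb$. It is a module over $\Lambda_2=\Z_p[[G]]$. We write $M_f=M/M[p^\infty]$, and $Y(E/L)$ for the dual fine Selmer group over $L$.

The letter $H$ denotes any closed subgroup with $G/H\cong\Z_p$. Put $\Lambda(H)=\Z_p[[H]]=\Z_p[[\Upsilon]]$, where $1+\Upsilon$ generates $H$, and $H_n=H^{p^n}$. We regard $H_n$-coinvariants as modules over the Iwasawa algebra $\Lambda$ of a complement of $H$. The subgroups fixing the cyclotomic and anticyclotomic extensions $K_{cyc}$ and $K_{ac}$ are $H_{cyc}$ and $H_{ac}$.

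The set $\mathcal H^\bs$ of \cite{KMS} consists of the $H$ such that $\fp$ and $\fpb$ ramify in $\KK_\infty^H$, no bad prime splits completely there, and the signed Selmer group over $\KK_\infty^H$ is cotorsion. For such $H$, the module $X^\bs_{H_n}$ is dual to the signed Selmer group over $\KK_\infty^{H_n}$ \cite[Theorem~3.4]{KMS}. If bad primes split completely, $X^\bs_H$ is dual to the signed Greenberg Selmer group \cite[Theorem~20.6]{KMS}. We use coinvariants in order to treat all $H$ at once.

\begin{definition}
Let $\Sigma$ be the set of primes $v$ of $K$ at which $p$ divides the Tamagawa number $c_v(E/K)$. Let $w(E/K)$ be the root number. The \emph{residual root number} is $\bar w=(-1)^{|\Sigma|}\,w(E/K)$.
\end{definition}

Since $p\ge5$, a prime $v$ lies in $\Sigma$ exactly when $E$ has split multiplicative reduction at $v$ and $V$ is unramified at $v$.

\subsection{The main theorems}

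\begin{theorem}\label{A}
All four modules $X^\bs$ are $\Lambda_2$-torsion. If $\bullet\ne\star$ or $\bar w=+1$, then $\mu_G(X^\bs)=0$, and in fact $X^\bs[p]=0$.
\end{theorem}

The next theorem uses the labels of \cite[Theorem~2.4]{KMS}. Neighbourhoods refer to Greenberg's topology.

\begin{theorem}\label{B}
Let the signs and $H$ be arbitrary. Put $M=X^\bs$, and write its characteristic series as $p^{\mu_G(M)}g$. If $M_H$ is not $\Lambda$-torsion, the $\fM_H(G)$-property fails. Otherwise the following are equivalent.
\begin{itemize}
\item[(a)] $M_f$ is a finitely generated $\Lambda(H)$-module.
\item[(b)] $H_1(H,M/p^m)$ is finite whenever $p^m$ kills $M[p^\infty]$ and $M_H[p^\infty]$.
\item[(c)] $H_1(H,M_f/p)$ is finite.
\item[(d)] $\mu(M_H)=\mu_G(M)$.
\item[(e)] Each $M_{H_n}$ is $\Lambda$-torsion, with $\mu$-invariant $p^n\mu_G(M)$.
\item[(g)] The multiplicity $e$ of $\Upsilon$ in $g\bmod p$ is zero.
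\item[(h)] $\lambda(M_{H'})$ is bounded for $H'$ near $H$.
\item[(i)] $M_f$ embeds into $\Lambda(H)^{\lambda(M_H)}$ with finite cokernel.
\item[(j)] $\lambda(M_{H'})$ is constant for $H'$ near $H$.
\end{itemize}
If $\bullet\ne\star$ or $\bar w=+1$, they are also equivalent to each of the following.
\begin{itemize}
\item[(f)] Each $M_{H_n}$ is $\Lambda$-torsion and $M_{H_n}[p^\infty]$ is finite.
\item[(k)] $M_H$ is finitely generated over $\Z_p$.
\item[(l)] $M$ is free of finite rank over $\Lambda(H)$.
\end{itemize}
Moreover, for every $H$ there is an integer $\lambda_0\ge0$ such that
\begin{equation}\label{near}
\mu(M_{H'})=\mu_G(M),\qquad \lambda(M_{H'})=ep^n+\lambda_0
\end{equation}
whenever $[\KK_\infty^H\cap\KK_\infty^{H'}:K]=p^n>\max(\lambda_0,1)$.
\end{theorem}

\begin{theorem}\label{C}
The module $X^\bs$ is finitely generated over $\Lambda(H_{ac})$ if and only if both of the following hold:
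\begin{enumerate}
\item $\bullet\ne\star$ or $w(E/K)=+1$;
\item every prime in $\Sigma$ is split over $\Q$.
\end{enumerate}
These conditions are also necessary and sufficient for the $\fM_{H_{ac}}(G)$-property, except possibly when $\bullet=\star$, $w(E/K)=+1$ and $\bar w=-1$.

If $\bullet\ne\star$ or $\bar w=+1$, then for $H=H_{ac}$ the integer $e$ in \eqref{near} is the number of primes of $K_{cyc}$ above those primes of $\Sigma$ which are not split over $\Q$.
\end{theorem}

\subsection{Earlier work and remaining questions}
Over $K_{ac}$, vanishing results for signed $\mu$-invariants were obtained by Pollack and Weston \cite{PW} for root number $+1$, and by Matar \cite{Ma} and Hatley and Lei \cite{HL} for root number $-1$. For mixed signs, torsion is proved in \cite[Theorem~A.12]{GHKL} under a Heegner hypothesis, and $\mu=0$ is proved in \cite[Theorem~19.13]{KMS} when moreover the Heegner point is locally indivisible. These results restrict the conductor and the Galois representation. Geng and Zhai \cite[Theorem~1.2]{GZ} have recently shown that the cyclotomic signed $\mu$-invariants of a fixed curve over $\Q$ vanish for all but finitely many $p$. This gives $\mu_G(X^{++})=\mu_G(X^{--})=0$ when $p$ is large in terms of $E$ and $K$. It does not concern mixed signs, and we do not use it.

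Our proof builds on several known methods. Section~\ref{s:def} follows Vatsal \cite{Va} and uses the equidistribution theorem of Cornut and Vatsal \cite{CV}. Section~\ref{s:indef} follows the strategy of Chai and Hida \cite{Hi}, which Hsieh \cite{Hs} and Burungale \cite{Bu} applied to anticyclotomic $L$-functions. The classes in Section~\ref{s:bound} are those of Bertolini and Darmon \cite{BD} (see also \cite{DI,N2}), formed here at Kolyvagin's primes. The role of the Tamagawa numbers was found in \cite{PW}, and \eqref{near} is a precise form of a computation of Monsky \cite{Mo}. The earlier hypotheses can be dropped because we work with $V$ alone, over a field of characteristic $p$, and choose for it a lift of minimal level.

We do not prove that $\mu_G=0$ for equal signs when $\bar w=-1$. This is the only source of the exception in Theorem~\ref{C}. Nor do we identify the finitely many $H$ for which the property fails. Finally, when $\mu_G>0$, condition (f) of \cite{KMS} compares elementary divisors, and we make no claim about it. It is not a formal consequence of (a): the cokernel of $\left(\begin{smallmatrix}p&\Upsilon\\0&p\end{smallmatrix}\right)$ is pseudo-isomorphic to $\Lambda_2/p^2$, but its $H$-coinvariants are $(\Lambda/p)^2$.

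In Part~2 we reduce Theorem~\ref{A} to the vanishing of a residual anticyclotomic Selmer group, and prove this vanishing. Part~3 deduces the theorems, and Part~4 contains applications.

\part{Residual anticyclotomic Selmer groups}

\section{The local conditions at $p$}

Let $K_n$ be the $n$-th layer of $K_{ac}$, and let $\gamma$ generate $\Gamma=\Gal(K_{ac}/K)$. A prime $v\nmid p$ splits completely in $K_{ac}$ if and only if it is not split over $\Q$. Put $\Omega=\F_p[[\Gamma]]$ and $\Omega_n=\F_p[\Gamma/\Gamma^{p^n}]$. Let $\cK$ be the fraction field of $\Omega$, and let $\iota$ be the involution $\gamma\mapsto\gamma^{-1}$. Put $\delta_n=\gamma^{p^{n-1}}-1$. In $\Omega$ this equals $(\gamma-1)^{p^{n-1}}$. Hence
\begin{equation}\label{delta}
\delta_n^3\ne0\text{ in }\Omega_n,\quad\text{and each non-zero element of $\Omega$ divides $\delta_n$ for large $n$.}
\end{equation}

A group attached to $K_{n,v}$ means the sum of the groups attached to the places of $K_n$ above $v$. The local Tate pairing $(\,,)_v$ on $H^1(K_{n,v},V)$ is symmetric. Therefore
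\[
\langle x,y\rangle_v=\sum_{\sigma\in\Gamma/\Gamma^{p^n}}(x,\sigma y)_v\,\sigma\in\Omega_n
\]
is a perfect $\iota$-hermitian pairing. These pairings pass to the limit $H^1(K_v,V\otimes\Omega)=\varprojlim H^1(K_{n,v},V)$. We write $y_n$ for the $n$-th component of an element $y$ of such a limit.

Let $v\mid p$. We have $H^0(K_v,V)=H^2(K_v,V)=0$. So the cohomology of $T\otimes\Lambda_2$ over $K_v$ is concentrated in degree one, $\HH_v=H^1(K_v,T\otimes\Lambda_2)$ is free of rank two, and its formation commutes with base change. Let $\HH_v^\pm$ be the annihilator of $\bigoplus_{w\mid v}\hat E^\pm(\KK_{\infty,w})\otimes\Q_p/\Z_p$. The quotient $\HH_v/\HH_v^\pm$ is free of rank one, by Kim's local theory (see \cite[Lemma~3.8]{KMS}). So $\HH_v^\pm$ is a direct summand of rank one. Put
\[
P_v=\HH_v\otimes_{\Lambda_2}\cK,\qquad P_v^\pm=\HH_v^\pm\otimes_{\Lambda_2}\cK,\qquad P^\bs=P_\fp^\bullet\oplus P_\fpb^\star .
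\]
Let $K_d$ be the largest layer which is unramified at $p$. We say that $n$ \emph{has sign} $\epsilon$ if $n>d$ and $(-1)^{n-d}=\epsilon$.

\begin{lemma}\label{local}
\textup{(a)} Suppose that $n$ has sign $\epsilon$. Then all components of $\delta_n\hat E(K_{n,v})$ lie in $\hat E^\epsilon$. If $y\in\HH_v^\epsilon\otimes\Omega$ and $x\in E(K_{n,v})/p$, then $\delta_n\langle y_n,x\rangle_v=0$.

\textup{(b)} The lines $P_v^+$ and $P_v^-$ are isotropic and distinct.
\end{lemma}

\begin{proof}
(a) The points in question have trace zero to $K_{n-1}$. For large unramified $k$ we have $K_{n,w}k=k_{n-d}$ and $K_{n-1,w}k=k_{n-d-1}$. This gives the first claim. So $\HH_v^\epsilon$ annihilates these points. The second claim follows, since $E/p=\hat E/p$ and $\delta_n^\iota$ is a unit multiple of $\delta_n$.

(b) The group $E(K_{n,v})/p$ is its own annihilator, so it contains $\delta_ny_n$ by (a). For $y,y'\in\HH_v^\epsilon\otimes\Omega$ we obtain $\delta_n^2\langle y,y'\rangle_v=0$ in $\Omega_n$ for all $n$ of sign $\epsilon$. By \eqref{delta}, $\langle y,y'\rangle_v=0$.

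There are exact sequences of torsion-free groups
\[
0\to\hat E(k)\to\hat E^+(k_j)\oplus\hat E^-(k_j)\to\hat E(k_j)\to0
\]
(\cite[Proposition~8.12]{Ko}, \cite[\S3.2]{KO}). So $\HH_v/(\HH_v^++\HH_v^-)$ is dual to a sum of copies of $\bigcup_k\hat E(k)\otimes\Q_p/\Z_p$, and the inertia group of $v$ acts trivially on it. Since $v$ ramifies in $K_{ac}$, we conclude that $P_v^++P_v^-=P_v$.
\end{proof}

\section{A square presentation of $X^\bs$}

Let $S$ be the set of primes of $K$ dividing $pND$, and let $G_S$ be the Galois group of the maximal extension of $K$ unramified outside $S$. Let $\cS\subset H^1(G_S,V\otimes\cK)$ be the space of classes unramified at all $v\nmid p$. Let $\cS^\bs\subset\cS$ be the preimage of $P^\bs$.

\begin{proposition}\label{square}
The module $X^\bs$ is the cokernel of a square matrix over $\Lambda_2$. Its determinant $f$ satisfies
\[
f\equiv f_0\prod_{v\in\Sigma}(\Fr_v-1)\pmod p,
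\]
where $f_0\in\F_p[[G]]$ has non-zero image in $\Omega$ if and only if $\cS^\bs=0$.
\end{proposition}

\begin{proof}
We use Selmer complexes \cite{N1}. Let $A$ be $T$ or $V$. For $v\in S$ with $v\nmid p$, let $L_v(A)$ be the complex given by $\Fr_v-1$ on $A^{I_v}\otimes\Lambda_2$, in degrees $0$ and $1$. Put $L_\fp(T)=\HH_\fp^\bullet[-1]$ and $L_\fpb(T)=\HH_\fpb^\star[-1]$, and reduce these modulo $p$ for $A=V$. The Selmer complex $C(A)$ with these local conditions lies in a triangle
\[
R\Gamma_c(G_S,A\otimes\Lambda_2)\to C(A)\to\bigoplus_{v\in S}L_v(A).
\]
It is perfect over $\Lambda_2$, respectively $\Lambda_2/p$, and it commutes with base change.

Consider its base change to $\F_p$. This has no $H^3$, since $H^0(K,V)=0$. It has no $H^0$, since in addition $A^{I_v}/p$ injects into $V$. Its Euler characteristic is $2-1-1=0$. Hence $C(A)$ is represented by a square matrix in degrees $1$ and $2$. Let $f$ and $f_0$ be the determinants for $A=T$ and $A=V$.

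For $v\nmid p$ the element $\Fr_v\in G$ has infinite order, so $H^1(L_v(T))$ is all of $H^1(K_v,T\otimes\Lambda_2)$. The group $H^2_c(G_S,T\otimes\Lambda_2)$ is dual to $H^1(G_S(\KK_\infty),E[p^\infty])$. Its quotient by the images of the groups $H^1(L_v(T))$ is $H^2(C(T))$. Thus $H^2(C(T))=X^\bs$. Also $H^1(C(V)\otimes\cK)=\cS^\bs$, which gives the criterion for $f_0$.

The cone of $C(T)/p\to C(V)$ is the sum over $v\nmid p$ of the complexes given by $\Fr_v-1$ on $\Phi_v[p]\otimes\Lambda_2$. Here $\Phi_v[p]=V^{I_v}/(T^{I_v}/p)$ is the $p$-torsion of the geometric component group. It has order $1$ or $p$. If it has order $p$, Frobenius acts on it by $+1$ for $v\in\Sigma$ and by $-1$ otherwise. The factorisation follows from the multiplicativity of determinants, after changing $f_0$ by a unit.
\end{proof}

\section{Quaternion algebras and CM points}\label{s:cm}

\subsection{Lifts and levels}
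A \emph{lift} is a newform $\bg$ of weight two, trivial character and level $N_\bg$ prime to $p$, with residual representation $V$, which is semistable over $K_\ell$ for each non-split prime $\ell$ such that $E$ is semistable over $K_\ell$. Here semistable means unramified or an unramified twist of Steinberg.

A \emph{Kolyvagin prime} is a prime $q\nmid pND$ whose Frobenius in $\Gal(K(V)/\Q)$ is a complex conjugation. Such a prime is inert in $K$, and $q+1\equiv a_q(E)\equiv0\pmod p$.

\begin{lemma}\label{lifts}
There is a lift $\bg_1$ with $w(\bg_1/K)=\bar w$, of level dividing a power of $N$, which is unramified over $K_\ell$ for each non-split $\ell$ such that $V$ is unramified over $K_\ell$. For each Kolyvagin prime $q_0$ there is a lift $\bg_2$ with $w(\bg_2/K)=-\bar w$, whose level is exactly divisible by $q_0$, and which has the same properties away from $q_0$.
\end{lemma}

\begin{proof}
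Suppose that $E$ is semistable over $K_\ell$ but not over $\Q_\ell$. Then $\ell\mid D$, and inertia acts on the semisimplification of $T\otimes\Q_p$ by the scalar $\eta$. Let $\xi$ be the product, over these $\ell$, of the $\ell$-parts of the Dirichlet character $\eta$. It is everywhere unramified over $K$.

By level lowering \cite{R1,Di}, $V\otimes\xi$ comes from a newform of weight two and trivial character whose level is the Serre conductor. Since $a_{q_0}\equiv q_0+1$, level raising \cite{R2} gives another such newform whose level is $q_0$ times as large. Let $\bg_1$ and $\bg_2$ be the twists of these forms by $\xi$. Only the root numbers remain to be checked.

Split primes contribute $+1$, so let $\ell$ be non-split. If $E$ is not semistable over $K_\ell$, then $V$ has no inertia invariants there. The local root numbers are then Deligne's constants $\varepsilon_0$, which respect congruences \cite[Th\'eor\`eme~6.5]{De}, so they agree for $E$ and $\bg_i$. If $E$ is semistable and $V$ is ramified over $K_\ell$, the root numbers are determined by the unramified quotient of $V$, and again agree. If $V$ is unramified over $K_\ell$, then $w(\bg_1/K_\ell)=1$, while $w(E/K_\ell)=-1$ exactly at the primes of $\Sigma$. Finally, $w(\bg_2/K_{q_0})=-1$.
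\end{proof}

Given a lift $\bg$, let $B\supset K$ be the quaternion algebra over $\Q$ whose ramified finite primes are the non-split $\ell$ with $w(\bg/K_\ell)=-1$. It is definite if and only if $w(\bg/K)=+1$. We use the theorem of Tunnell and Saito \cite{Tu,Sa}: for non-split $\ell$, a generic representation of $\mathrm{PGL}_2(\Q_\ell)$ has a transfer to $B_\ell^\times$ with a non-zero $K_\ell^\times$-fixed vector if and only if its root number over $K_\ell$ is the invariant $\pm1$ of $B_\ell$.

Define $U=\prod'U_\ell\subset\hat B^\times$ as follows.
\begin{itemize}
\item For split $\ell$, let $U_\ell=\Q_\ell^\times R_\ell^\times$, where $R_\ell\supset\cO_{K,\ell}$ is an Eichler order of level $N_\bg$. For almost all $\ell$ it is taken from a fixed global maximal order.
\item For non-split $\ell$, let $R_\ell$ be the hereditary order normalised by $K_\ell^\times$, and $R_\ell^1$ its group of norm one units. If $E$ is semistable over $K_\ell$, let $U_\ell=K_\ell^\times R_\ell^1$.
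\item For the other non-split $\ell$, let $U_\ell\supset K_\ell^\times$ be an open subgroup of $K_\ell^\times R_\ell^\times$ fixing a non-zero vector in the transfer of $\bg$.
\end{itemize}
By the next lemma, the transfer of $\bg$ has non-zero $U$-fixed vectors.

\begin{lemma}\label{types}
Let $\ell$ be non-split, and let $\pi$ be a generic representation of $\mathrm{PGL}_2(\Q_\ell)$. Then $\pi$ has a transfer to $B_\ell^\times$ with a non-zero vector fixed by $K_\ell^\times R_\ell^1$ if and only if, over $K_\ell$, it is semistable with root number equal to the invariant of $B_\ell$.
\end{lemma}

\begin{proof}
Neither condition changes when $\pi$ is twisted by $\eta$. The group $K_\ell^\times R_\ell^1$ contains the kernel of $\eta\circ\nrd$ on $R_\ell^\times$. So a fixed vector gives an $R_\ell^\times$-fixed vector in the transfer of $\pi$ or of $\pi\otimes\eta$. This implies semistability, and the root number is given by Tunnell and Saito.

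For the converse we may assume that $\pi$ is semistable over $\Q_\ell$. If $B_\ell$ is a division algebra, the transfer is a character of the reduced norm which is trivial on $K_\ell^\times$. If $B_\ell$ is split and $\ell$ is inert, then $\pi$ is unramified and $R_\ell$ is maximal. If $B_\ell$ is split and $\ell$ is ramified, then $R_\ell$ is an Iwahori order normalised by a uniformiser $\varpi$ of $K_\ell$. For unramified $\pi$ we take $y+\varpi y$ with $y$ spherical. Otherwise $\pi$ is the non-trivial unramified quadratic twist of Steinberg, and $\varpi$ fixes its newvector.
\end{proof}

Fix a prime $\ell_0\nmid pNN_\bg D$, split in $K$, whose class in $\Q_{>0}^\times\backslash\hat\Q^\times/\nrd U$ is trivial and which satisfies $a_{\ell_0}(E)\not\equiv\ell_0+1\pmod p$. It exists because an element of $G_{\Q^{ab}}$ acts on $V$ as $-1$.

\subsection{CM divisors}
Identify $R_p$ with $M_2(\Z_p)$ so that $K_p$ is diagonal. Put $[u]=\left(\begin{smallmatrix}u&0\\0&1\end{smallmatrix}\right)\in K_p^\times$ and $\bn(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)\in B_p^\times$. The group $U$ contains
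\[
Z=\hat\Q^\times\sideset{}{'}\prod_{\ell\text{ non-split}}K_\ell^\times\prod_{\ell\ne p\text{ split}}\cO_{K,\ell}^\times .
\]
The reciprocity map $K^\times\backslash\hat K^\times/Z\to\Gamma$ is surjective with finite kernel. By weak approximation we can represent the kernel by ideles $\bt_1=1,\bt_2,\dots,\bt_r$ of the form $\bt_i=\bt_i^{(p)}[u_i]$, where $\bt_i^{(p)}$ is trivial at $p$ and $u_i\in\Z_p^\times$.

\begin{lemma}\label{irr}
For $i\ne j$, the quotient $u_i/u_j$ is not of the form $\beta/\bar\beta$ with $\beta\in K^\times$.
\end{lemma}

\begin{proof}
Otherwise the class of $\bt_i/\bt_j$ has a representative $\bt$ which is trivial at $p$. Some power $\bt^a$ lies in $\beta'Z$ with $\beta'\in K^\times$. Looking at $p$ gives $\beta'\in\Q^\times$, so $\bt^a\in Z$. For split $\ell$ the group $K_\ell^\times/\Q_\ell^\times\cO_{K,\ell}^\times$ is torsion-free. Hence $\bt\in Z$ and $i=j$.
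\end{proof}

By \emph{CM points} we mean the elements of $K^\times\backslash\hat K^\times B_p^\times U/U$. For $n>d$ put
\[
m=n-d+1,\qquad \cD_n=\sum_{i=1}^r\bt_i\,\bn(p^{-m}),
\]
a formal sum of CM points. We have $[u]\bn(a)U=\bn(ua)U$ for $u\in\Z_p^\times$, and $[1+p^m\Z_p]$ maps onto $\Gamma^{p^n}$. So $\hat K^\times$ acts on the translates of $\cD_n$ through $\Gamma/\Gamma^{p^n}$. The element $[1+p^{m-1}]-1$ acts as a unit multiple of $\delta_n$.

\subsection{Kummer classes}
Now let $B$ be any indefinite quaternion algebra containing $K$, with a level $U$ of the above shape. Let $\mathcal X/\Q$ be the compact, possibly disconnected, Shimura curve of level $U$, and let $J=\mathrm{Pic}^0(\mathcal X)$. The operator $T_{\ell_0}-\ell_0-1$ defines a morphism $\jmath:\mathcal X\to J$. By Shimura reciprocity, $\jmath\cD_n\in J(K_n)$. Given a $G_\Q$-equivariant map $\alpha:J[p]\to V$, let
\[
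\kappa_n\in H^1(K_n,V)
\]
be the image under $\alpha$ of the Kummer class of $\jmath\cD_n$.

We recall Grothendieck's description of Kummer classes \cite[IX, \S11]{SGA}. Let $J$ be semistable over a local field of residue characteristic different from $p$, with geometric component group $\Phi$. Let $\tau$ generate the maximal pro-$p$ quotient of inertia, and let $T^t\subset T_pJ$ be the toric part. Then $\tau$ fixes $T^t$, and
\begin{equation}\label{groth}
T^t/(\tau-1)T_pJ\cong\Phi\otimes\Z_p .
\end{equation}
The Kummer cocycle of a rational point sends $\tau$ to an element of $T^t$ whose class is the component of that point.

\begin{lemma}\label{conditions}
\textup{(a)} For $v\mid p$, the class $\kappa_n$ lies in $E(K_{n,v})/p$.

\textup{(b)} For non-split $\ell$, the class $\kappa_n$ is unramified above $\ell$, unless $B_\ell$ is a division algebra and $V$ is unramified over $K_\ell$.
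\end{lemma}

\begin{proof}
(a) The variety $J$ has good reduction at $p$. By Raynaud \cite{Ra}, $\alpha$ extends to the finite flat models over $\Z_p$. So it preserves flat cohomology, which is the Kummer image.

(b) The completions of $K_n$ above $\ell$ equal $K_\ell$. If $E$ is not semistable over $K_\ell$, then $H^0(K_\ell,V)=0$ and hence $H^1(K_\ell,V)=0$. Otherwise $J$ is semistable over $K_\ell$, by Lemma~\ref{types} and local-global compatibility. If $V$ is ramified, then $\kappa_n(\tau)$ lies in $V^{\tau=1}=(\tau-1)V$, as required. If $B_\ell$ is split, all constituents of $T_pJ\otimes\bar\Q_p$ have root number $+1$ over $K_\ell$. So Frobenius acts by $-1$ on the character group of the torus, and hence on $\Phi$. Rational points therefore have trivial image in $\Phi\otimes\Z_p$, and \eqref{groth} applies.
\end{proof}

\section{Non-vanishing in the definite case}\label{s:def}

Let $\bg$ be a lift for which $B$ is definite. Reducing its transfer modulo $p$ gives a non-zero function $\phi$ on $B^\times\backslash\hat B^\times/U$ with $T_\ell\phi=a_\ell(E)\phi$ for $\ell\nmid pNN_\bg D$. After composing with a linear form, we may take $\phi$ to be $\F_p$-valued. Put
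\[
\theta_n=\sum_{\sigma\in\Gamma/\Gamma^{p^n}}\phi(\sigma\cD_n)\,\sigma^{-1}\in\Omega_n .
\]

\begin{proposition}\label{definite}
We have $\delta_n^2\theta_n\ne0$ for all large $n$.
\end{proposition}

\begin{proof}
Let $\nu$ be right translation by $\bn(1/p)$, and put $\psi=(\nu-1)^2\phi$. Choose a compact open subgroup $U'$ fixing $\psi$ and $\eta\circ\nrd$. Suppose that $\delta_n^2\theta_n=0$. Since $[1+p^{m-1}]^a\bn(p^{-m})U=\bn(p^{-m})\bn(a/p)U$, this means that
\begin{equation}\label{sum}
\sum_i\psi\bigl(\bt_i\,\bt\,\bn(p^{-m})\bigr)=0\qquad\text{for all }\bt\in\hat K^\times .
\end{equation}
By Lemma~\ref{irr}, the $p$-components of the $\bt_i$ are distinct modulo $K^\times\Q_p^\times$. Under this hypothesis, \cite[Corollary~2.10]{CV} states that for large $m$ the set of tuples $(\bt_i\bt\,\bn(p^{-m}))_i$ in $(B^\times\backslash\hat B^\times/U')^r$ is a union of fibres of the reduced norm map to $(\Q_{>0}^\times\backslash\hat\Q^\times/\nrd U')^r$.

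Let $n$ be this large. Varying only the first coordinate in \eqref{sum}, we see that $\psi$ factors through $\nrd$ on $\hat B^+=\ker(\eta\circ\nrd)$. Hence $(\nu-1)^3\phi=0$ on $\hat B^+$.

Note that $\hat B^+\supset B_p^\times$. For $b\in\hat B^+$, view $\phi$ on $bB_p^\times$ as a function on the Bruhat--Tits tree. Its restriction to the neighbours of a vertex is a function on $\mathbb P^1(\F_p)$ all of whose $\mathrm{GL}_2(\F_p)$-translates are killed by $(\bn(1)-1)^3$. The functions with this property form a submodule of $\F_p[\mathbb P^1(\F_p)]=\F_p\oplus\mathrm{St}$. The module $\mathrm{St}$ is irreducible, and it is not killed by $(\bn(1)-1)^3$ because $p>3$. So these functions are constant.

Thus $\phi$ is invariant under $\mathrm{SL}_2(\Q_p)$ on $\hat B^+$, and by strong approximation it factors through $\nrd$ there. So $T_{\ell_0}\phi=(\ell_0+1)\phi$ on $\hat B^+$, which forces $\phi=0$ on $\hat B^+$. For inert $\ell$ the operator $T_\ell$ interchanges $\hat B^+$ and its complement. It follows that $a_\ell(E)\equiv0$ for almost all inert $\ell$, so $V\cong V\otimes\eta$. This contradicts the absolute irreducibility of $V$ over $K$.
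\end{proof}

\section{Non-vanishing in the indefinite case}\label{s:indef}

\begin{proposition}\label{indefinite}
Let $B$ be indefinite and $\alpha\ne0$. There is a prime $v\mid p$ at which $\delta_n^2\kappa_n$ has non-zero localisation for all large $n$.
\end{proposition}

Put $\F=\bar\F_p$ and $\cW=W(\F)$. Choose a neat compact open normal subgroup $U'\subset U$, maximal at $p$, so small that right translation by each $\bt_i^{(p)}$ maps the Shimura curve $\mathcal X'$ of level $U'$ to $\mathcal X$. Let $\cC$ be the geometric component of $\mathcal X'$ through the CM point $1$.

The curve $\cC$ has a smooth proper model over $\cW$. Away from the cusps it carries a universal abelian surface with quaternionic multiplication, whose $p$-divisible group is the square of a self-dual group $\mathcal G$ of height two. The point $1$ is the canonical lift of an ordinary point $x$. Let $x(t)$ be the deformation of $x$ with Serre--Tate parameter $t$. We use three standard facts (see \cite{Ka}, and \cite{Br,DT} for Shimura curves).
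\begin{enumerate}
\item[(S1)] The $B$-linear endomorphism algebra at $x$ is $K$. An isogeny $\beta\in K$ lifts to $x(t_1)\to x(t_2)$ if and only if $t_1^\beta=t_2^{\bar\beta}$.
\item[(S2)] For a suitable choice of $v\mid p$, the CM point $\bn(a/p^m)$ is $x(\zeta^a)$ for all $a\in\Z_p$, where $\zeta$ is a primitive $p^m$-th root of unity.
\item[(S3)] The Hasse invariant $\mathrm{Ha}$ is a section of $\Omega^1(\mathrm{cusps})^{\otimes(p-1)/2}$ on $\cC_\F$. Its zeros are simple and are not cusps. Its expansion at $x$ is a non-zero constant times $(dt/t)^{(p-1)/2}$.
\end{enumerate}

Results like the next one are proved in \cite{Hi,Bu}. We include a proof that applies to every $B$.

\begin{lemma}\label{indep}
Let $\cR\subset\hat\cR=\F[[t_1-1,\dots,t_r-1]]$ be the henselisation of $\cC_\F^{\,r}$ at $(x,\dots,x)$. The substitution $t_i\mapsto t^{u_i}$ is injective on $\cR$.
\end{lemma}

\begin{proof}
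Let $\mathfrak P$ be the kernel, and let $L\subset\F((t-1))$ be the fraction field of $\cR/\mathfrak P$. As $\cR$ is excellent and henselian, $\hat\cR/\mathfrak P\hat\cR$ is a domain whose fraction field is separable over $L$ \cite[\S18.9]{EGA}.

Choose an endomorphism $\beta$ at $x$ of degree prime to $p$, preserving the level structure, such that $a=\beta/\bar\beta$ is not a root of unity. Its kernel is \'etale and so extends over the henselisation. Dividing by the kernel shows, by (S1), that $t_i\mapsto t_i^a$ preserves $\cR$. It then preserves $\mathfrak P$. So $\mathfrak P\hat\cR$ is stable under an open subgroup of $\Z_p^\times$. By Chai's rigidity theorem \cite[Theorem~4.3]{Ch}, a reduced irreducible closed formal subscheme of a formal torus with this stability is a formal subtorus.

Suppose that $\mathfrak P\ne0$. Then $\prod t_i^{b_i}=1$ in $\hat\cR/\mathfrak P\hat\cR$ for some non-zero $(b_i)\in\Z_p^r$. Let $A_i$ be the $i$-th abelian surface over $L$. The $A_i$ descend to a finitely generated field $F$ over which $L$ is separable algebraic. Over $\cR$, the $i$-th copy of $\mathcal G$ is an extension of $\Q_p/\Z_p$ by $\mu_{p^\infty}$. Its class gives an element $q_i$ of the torsion-free $\Z_p$-module $\varprojlim(L^{sep})^\times/p^j$. We have $q_i\ne1$, since $t^{u_i}$ is not a $p$-th power. By separability, $\prod q_i^{b_i}=1$.

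The group $G_F$ acts on $q_i$ through $\chi_i^2$, where $\chi_i$ is the unit root character of $A_i$. Eigenvectors with distinct characters are independent, so $\chi_i^2=\chi_j^2$ for some $i\ne j$. After enlarging $F$ we have $\chi_i=\chi_j$. At a closed point $y$ of a model of $F$, the Frobenius eigenvalues of $A_i$ are $\chi_i(\Fr_y)$ and $Ny/\chi_i(\Fr_y)$, each taken twice. So $A_i$ and $A_j$ have the same Frobenius polynomials. By Zarhin's semisimplicity and isogeny theorems over finitely generated fields of odd characteristic \cite{Za}, they are isogenous.

By the Skolem--Noether theorem the isogeny can be taken $B$-linear. It extends to the integers of a finite extension of $\F((t-1))$, and reduces to some $\beta'\in K^\times$. Now (S1) gives $u_i\beta'=u_j\bar\beta'$, contradicting Lemma~\ref{irr}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{indefinite}]
Take $v$ as in (S2).

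\emph{Step 1: maps from the Jacobian of $\cC$.} Let $\mathcal J/\cW$ be this Jacobian. Translation by $\bt_i^{(p)}$, followed by $\jmath$ and $\alpha$, gives $\alpha_i:\mathcal J[p]\to V$ over $\cW[1/p]$. We claim that $\alpha_1$ is surjective. It suffices to show that it is non-zero, as $V$ is irreducible for inertia.

By the Eichler--Shimura relation, $\alpha T_{\ell_0}=a_{\ell_0}\alpha$. So $\alpha_1$ is a unit multiple of the composite of $\alpha$ with the projection. Suppose that it vanishes. By Galois conjugation the same holds on all components of $\mathcal X'$. Then $V$ is a quotient of the cokernel of $H_1(\mathcal X'_{\bar\Q},\F_p)\to H_1(\mathcal X_{\bar\Q},\F_p)$. This cokernel is a sum of subquotients of the covering group, whose action is defined over $\Q$. So $G_{\Q^{ab}}$, which fixes the components, acts trivially on it. It does not act trivially on $V$, and the claim follows.

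\emph{Step 2: power series.} By \cite{Ra}, the $\alpha_i$ extend to the finite flat models, and $\alpha_1$ is faithfully flat. For a complete noetherian local $\cW$-algebra $A$ with residue field $\F$, we obtain homomorphisms
\[
\rho_i:\hat{\mathcal J}(A)\to H^1_{\rm fl}(A,E[p])=\hat E(A)/p,
\]
natural in $A$. For $A=\F[\varepsilon]$ these are linear maps of Lie algebras. They pull the invariant differential $\omega_E$ back to regular differentials $\omega_i=h_i(t)\,dt/t$ on $\cC_\F$. Since $H^2_{\rm fl}(\F[\varepsilon],\ker\alpha_1)=0$, the map $\rho_1$ is surjective on Lie algebras. Hence $\omega_1\ne0$.

Let $F_i(t)\in\hat E(\cW[[t-1]])$ represent $\rho_i(x(t)-x(1))$. Naturality for the map $t\mapsto t+\varepsilon$ into $\F[[t-1]][\varepsilon]$ shows that $F_i^*\omega_E\equiv\omega_i\pmod p$. Put $F(t)=\sum_iF_i(t^{u_i})$, the sum being taken in $\hat E$. Then
\[
F^*\omega_E\equiv h\,\frac{dt}t\pmod p,\qquad h=\sum_iu_ih_i(t^{u_i}).
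\]
By local class field theory $K_n$ embeds into $\cW[\zeta][1/p]$, and $\sigma:\zeta\mapsto\zeta^{1+p^{m-1}}$ induces a generator of $\Gal(K_n/K_{n-1})$. By (S2), the restriction of $\kappa_n$ to this field differs from the Kummer class of $F(\zeta)$ by a class defined over $\cW[1/p]$. It therefore suffices to prove that
\[
Q=(\sigma-1)^2F(\zeta)\notin p\hat E(\cW[\zeta])\qquad\text{for large }m .
\]

\emph{Step 3: we have $\partial^2h\ne0$, where $\partial=t\,d/dt$.} By (S3), $dt/t$ is defined over the henselisation of $\cC_\F$ at $x$. So the $\partial^2h_i$ lie in that ring. If $\partial^2h=0$, Lemma~\ref{indep} gives $\sum_iu_i^3(\partial^2h_i)(t_i)=0$. Then $\partial^2h_1$ is constant, and $\partial h_1=\partial^ph_1=0$.

In that case the rational function $\omega_1^{(p-1)/2}/\mathrm{Ha}$ is a $p$-th power and has no simple pole. So $\omega_1$ vanishes at all zeros of $\mathrm{Ha}$. Their number is $\frac{p-1}2\deg\Omega^1(\mathrm{cusps})>\deg\Omega^1$, contradicting $\omega_1\ne0$.

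\emph{Step 4: the point $Q$.} Put $\varpi=\zeta-1$ and $y=\varpi^{p^{m-1}}$. Then $\cW[\zeta]/p=\F[\varpi]/(y^{p-1})$, and we work in its quotient by $y^3$. There $\sigma^a\zeta=\zeta\exp(as)$, where $s=y-y^2/2$. Logarithms on the ideal $(y)$ involve no denominator divisible by $p$, and Taylor's formula gives
\[
\log_E\bigl(F(\sigma^a\zeta)-F(\zeta)\bigr)=as\,h(\zeta)+\tfrac12a^2s^2(\partial h)(\zeta).
\]
Hence $Q\equiv y^2(\partial h)(1+\varpi)\pmod{(p,y^3)}$. By Step~3, the series $(\partial h)(1+\varpi)$ has a non-zero term whose exponent is prime to $p$. For large $m$ the same is then true of $Q$ modulo $p$. But multiplication by $p$ on $\hat E$ is given modulo $p$ by a series in $X^p$. So $Q\notin p\hat E(\cW[\zeta])$.
\end{proof}

\section{Bounding the residual Selmer groups}\label{s:bound}

\begin{theorem}\label{residual}
If $\bullet\ne\star$ or $\bar w=+1$, then $\cS^\bs=0$.
\end{theorem}

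For $v\nmid p$ split over $\Q$, the module $H^1(K_v,V\otimes\Omega)$ is torsion. So every element of $\cS$ can be scaled by $\cK^\times$ to a class in $H^1(G_S,V\otimes\Omega)$ which is unramified outside $p$, and trivial at the split primes of $S$ not above $p$. We call such a class \emph{normalised}. For a Kolyvagin prime $q$, the group $G_{K_q}$ acts trivially on $V\otimes\Omega$. We write $s(q)$ for the value of a class $s\in\cS$ at the Frobenius of $K_q$.

\begin{lemma}\label{cheb}
If $s\in\cS$ is normalised and non-zero, then $s(q)\ne0$ for infinitely many Kolyvagin primes $q$.
\end{lemma}

\begin{proof}
Put $L=K_{ac}(V)$ and let $c$ be a complex conjugation. Choose $\sigma\in G_{K(V)}$ acting on $V\otimes\Omega$ by a scalar $\gamma_0\ne1$ in $\Gamma$. Its image in $\Gal(L/K)$ is central, so $\gamma_0-1$ kills $H^1(L/K,V\otimes\Omega)$. Thus $s$ restricts to a non-zero $G_K$-equivariant homomorphism on $G_L$.

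Suppose that $s(chc)=-s(h)$ for all $h\in G_L$. Replacing $h$ by $\sigma h\sigma^{-1}$ gives $(\gamma_0-\gamma_0^{-1})s(h)=0$ for all $h$, which is impossible. So $s((ch)^2)\ne0$ for some $h\in G_L$. By Chebotarev's theorem we may take any $q$ whose Frobenius is close enough to $ch$.
\end{proof}

Let $B$, $U$ and $\phi$ be as in Section~\ref{s:def}, and let $q\nmid N_\bg$ be a Kolyvagin prime. Let $B'$ be the indefinite algebra obtained from $B$ by changing the invariants at $q$ and $\infty$. Give it the level $U$ away from $q$, and the level $K_q^\times R_q^1$ at $q$. Let $\mathcal X$ and $J$ be the resulting curve and its Jacobian, and let $w_q$ be the Atkin--Lehner involution.

We use the following consequences of the \v Cerednik--Drinfeld uniformisation (see \cite[\S5]{BD} and, for general level, \cite[\S1]{N2}). Over $K_q$, the variety $J$ has split toric reduction. The Frobenius $\Fr_q$ of $\Q_q$ acts as $qw_q$ on $T^t$ and as $w_q$ on $T_pJ/T^t$. The dual graph of the special fibre is a union of quotients of the Bruhat--Tits tree, and its vertex set is $(B^\times\backslash\hat B^\times/U)\times\Z/2\Z$. The length of an edge is the order of its stabiliser. The involution $w_q$ changes the second coordinate, and the other Hecke operators act on the first. For a suitable identification of $\hat B$ and $\hat B'$ away from $q$, a CM point $z$ reduces to the smooth part of the component $(z,0)$.

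\begin{lemma}\label{recip}
Let $v_0\in V$ be an eigenvector of $\Fr_q$. There is an equivariant map $\alpha:J[p]\to V$ such that, for all $n>d$, the value of $\kappa_n$ on inertia above $q$ is $v_0\otimes\theta_n\in V\otimes\Omega_n$. If $\phi$ is an eigenvector of an Atkin--Lehner involution $w_{q_0}$ at an inert prime $q_0$ ramified in $B$, then $\alpha$ can be taken to have the same eigenvalue.
\end{lemma}

\begin{proof}
Write the eigenvalue of $v_0$ as $q\epsilon$ with $\epsilon=\pm1$. Consider the function $(b,i)\mapsto\epsilon^i\phi(b)$ on the vertices. Its pull-back to the tree is harmonic, since $T_q\phi=0=(q+1)\phi$. The stabilisers are finite subgroups of $B^\times/\Q^\times$, so their orders are prime to $p$. Hence the function is harmonic on the graph with its edge lengths.

The group $\Phi\otimes\Z_p$ is the group of $\Z_p$-divisors on the vertices which have degree zero on each connected component, modulo the image of the Laplacian. By \eqref{groth} our function thus defines a linear form $\Psi:T^t\to\F_p$. It is killed by the ideal $\mathfrak m$ generated by $p$, the $T_\ell-a_\ell(E)$ for good $\ell$, the element $w_q-\epsilon$ and, if applicable, the corresponding element for $w_{q_0}$. For a CM point $z$, it sends the value at $\tau$ of the Kummer cocycle of $\jmath z$ to $(a_{\ell_0}-\ell_0-1)\phi(z)$.

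Since $q\not\equiv1\pmod p$, we have $T_pJ=T^t\oplus\ker(\Fr_qw_q-1)$ as Hecke modules. Extend $\Psi$ by zero on the second summand. Then $\Psi$ is a linear form on $T_pJ/\mathfrak m$, and an eigenvector of $\Fr_q$ with eigenvalue $q\epsilon$.

By the Eichler--Shimura relation, every element of $G_\Q$ satisfies on $T_pJ/\mathfrak m$ its characteristic polynomial on $V$. By \cite{BLR}, this implies $T_pJ/\mathfrak m\cong V\otimes M_0$ with trivial action on $M_0$. As $\Fr_q$ has distinct eigenvalues on $V$, we have $\Psi=v^*\otimes m^*$ with $v^*(v_0)=1$. The map $1\otimes m^*$ sends $T^t$ into the eigenline $\F_pv_0$, so it equals $\Psi\cdot v_0$ on $T^t$. Dividing it by $a_{\ell_0}-\ell_0-1$ gives $\alpha$.
\end{proof}

\begin{proposition}\label{upper}
For $\epsilon=\pm$ we have $\dim_\cK\cS^{\epsilon\epsilon}\le(1-\bar w)/2$.
\end{proposition}

\begin{proof}
Suppose first that $\bar w=+1$, and take $\bg=\bg_1$. Let $s\in\cS^{\epsilon\epsilon}$ be normalised and non-zero. By Lemma~\ref{cheb}, choose a Kolyvagin prime $q$ and an eigenvector $v_0$ of $\Fr_q$ such that the Weil pairing $a\in\Omega$ of $s(q)$ with $v_0$ is non-zero. Let $\kappa_n$ be as in Lemma~\ref{recip}, with $n$ of sign $\epsilon$. Global reciprocity gives $\sum_v\langle s_n,\kappa_n\rangle_v=0$.

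The terms with $v\nmid pq$ vanish. Indeed, $s_n$ is trivial at the split primes of $S$ not above $p$. At the remaining primes both classes are unramified, by good reduction or by Lemmas~\ref{lifts} and~\ref{conditions}(b). The terms with $v\mid p$ are killed by $\delta_n$, by Lemmas~\ref{local}(a) and~\ref{conditions}(a). The term at $q$ is a unit times $a\theta_n^\iota$. Thus $a\delta_n\theta_n^\iota=0$. By \eqref{delta}, $\delta_n^2\theta_n=0$ for large $n$ of sign $\epsilon$. This contradicts Proposition~\ref{definite}.

If $\bar w=-1$, take $\bg=\bg_2$. Then $\phi$ is an eigenvector of $w_{q_0}$, say with eigenvalue $\epsilon_0$. Let $V_0\subset V$ be the eigenline of $\Fr_{q_0}$ for the eigenvalue $q_0\epsilon_0$. The uniformisation at $q_0$ shows that $\alpha$ maps the toric part at $q_0$ into $V_0$. So $\kappa_n$ takes values in $V_0$ on inertia above $q_0$, whichever $q$ is chosen. If $s(q_0)\in V_0\otimes\cK$, the additional term at $q_0$ vanishes, and the argument above gives $s=0$. Hence $\cS^{\epsilon\epsilon}$ injects into the line $(V/V_0)\otimes\cK$.
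\end{proof}

\begin{proof}[Proof of Theorem~\ref{residual}]
The case of equal signs is Proposition~\ref{upper}. Let $\cS^0$ and $W$ be the kernel and the image of $\cS\to P_\fp\oplus P_\fpb$. The unramified conditions are self-dual. So, by Poitou--Tate duality, $W$ is its own orthogonal complement for $\langle\,,\rangle=\langle\,,\rangle_\fp+\langle\,,\rangle_\fpb$. In particular $\dim W=2$. We must show that $\cS^0=0$, and that $W\cap P^\bs=0$ for $\bullet\ne\star$.

\emph{The kernel.} For $\bar w=+1$ we have $\cS^0\subset\cS^{++}=0$. Let $\bar w=-1$. Since $\dim\cS^{++}\le1$, it suffices to show that $W\cap P^{++}\ne0$. Suppose the contrary.

The algebra attached to $\bg_1$ is indefinite. Since $\bg_1$ occurs in $J$, there is a non-zero $\alpha$, again by \cite{BLR}. Let $v$ be as in Proposition~\ref{indefinite}, and let $\bar v$ be its conjugate. As $W+P^{++}=P_\fp\oplus P_\fpb$, there is a normalised $s$ with $s_{\bar v}\in P_{\bar v}^+$ and $s_v\notin P_v^+$.

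Let $n$ have sign $+$. Global reciprocity gives, as above, $\delta_n\langle s_n,\kappa_n\rangle_v=0$. By Lemma~\ref{local}(a), the same holds with $s$ replaced by any element of $\HH_v^+\otimes\Omega$. These elements together with $s_v$ generate a module containing $a(\HH_v\otimes\Omega)$ for some non-zero $a\in\Omega$. Now $\HH_v\otimes\Omega$ surjects onto $H^1(K_{n,v},V)$, and the pairing is perfect. So $a^\iota\delta_n\kappa_n$ vanishes at $v$. By \eqref{delta} this contradicts Proposition~\ref{indefinite}.

\emph{The image.} Complex conjugation $c$ acts $\iota$-semilinearly. It preserves $W$, interchanges $P_\fp^\pm$ with $P_\fpb^\pm$, and satisfies $\langle cx,cy\rangle=\langle x,y\rangle^\iota$. So $b(x,y)=\langle x,cy\rangle$ is a non-degenerate symmetric bilinear form. The planes $P_\fp$, $P_\fpb$ and $W$ are totally isotropic for $b$. By Lemma~\ref{local}(b), so are $P^{++}$ and $P^{--}$.

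The spaces $W\cap P_\fp$ and $W\cap P_\fpb$ are interchanged by $c$, so they are both zero or both lines. If they are zero, $W$ is the graph of an isomorphism $P_\fp\to P_\fpb$. By isotropy this maps each line to its annihilator, hence $P_\fp^\pm$ to $P_\fpb^\pm$. As $P_\fpb^+\ne P_\fpb^-$, we get $W\cap P^{+-}=W\cap P^{-+}=0$.

Otherwise $W=l\oplus l'$, where the lines $l\subset P_\fp$ and $l'\subset P_\fpb$ annihilate each other. If $l=P_\fp^\epsilon$ or $l'=P_\fpb^\epsilon$ for some $\epsilon$, then $W=P^{\epsilon\epsilon}$, which contradicts Proposition~\ref{upper}. So $W$ meets every $P^\bs$ trivially.
\end{proof}

\part{Proofs of the main theorems}

\section{Proof of Theorems~\ref{A} and~\ref{B}}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\bullet\ne\star$ or $\bar w=+1$. Proposition~\ref{square} and Theorem~\ref{residual} give $f\not\equiv0\pmod p$. So the presentation matrix is injective modulo $p$. Hence $X^\bs$ is torsion, has $\mu_G=0$, and has no $p$-torsion. For equal signs, $X^\bs$ is torsion in all cases by Kobayashi's theorem; see \cite[Proposition~4.1 and Lemma~4.2]{KMS}.
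\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Write $\Lambda=\Z_p[[\Xi]]$, so that $\Lambda_2=\Z_p[[\Upsilon,\Xi]]$, and put $\mathfrak Q=(p,\Upsilon)$. The characteristic series of $M$ is the determinant $f\ne0$ of Proposition~\ref{square}. As $M$ has projective dimension at most one, its associated primes are the prime divisors of $f$. Those of $M_f$ are the prime divisors of $g$. So (g) says that $(M_f)_{\mathfrak Q}=0$.

(a)$\Leftrightarrow$(g). By Nakayama's lemma, both say that $M_f/\mathfrak QM_f$ is finite. This holds for every $H$. If $M_H$ is not torsion, then $\Upsilon$ divides $g$, and (a) fails. From now on let $M_H$ be torsion, so that $\Upsilon$ is injective on $M$.

(a)$\Leftrightarrow$(b). Since $M_f\cong p^mM$, there is an exact sequence
\[
0\to H_1(H,M/p^m)\to(M_f)_H\to p^mM_H\to0 .
\]
The first term is killed by $p^m$, and the last is finitely generated over $\Z_p$. So the first is finite exactly when $(M_f)_H$ is finitely generated over $\Z_p$.

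(c)$\Leftrightarrow$(g). The module $(M_f/p)_{\mathfrak Q}$ has finite length. So it vanishes exactly when $\Upsilon$ is injective on it. This means that the $\F_p[[\Xi]]$-module $H_1(H,M_f/p)$ is finite.

(d)$\Leftrightarrow$(e)$\Leftrightarrow$(g). The $\Lambda$-module $M_{H_n}$ has a square presentation with determinant $\prod_{\zeta^{p^n}=1}f(\zeta-1,\Xi)$. Each $g(\zeta-1,\Xi)$ has the same reduction as $g(0,\Xi)$.

Formula \eqref{near}, and (g)$\Leftrightarrow$(h)$\Leftrightarrow$(j). The formula does not require $M_H$ to be torsion. Write $g\equiv\Upsilon^eg_0\pmod p$, and let $\lambda_0$ be the order of vanishing of $g_0(0,\Xi)\in\F_p[[\Xi]]$. The group $H'$ is generated by $(1+\Upsilon)(1+\Xi)^{-b}$ with $b\in p^n\Z_p^\times$. So $M_{H'}$ has characteristic series $f((1+\Xi)^b-1,\Xi)$. Modulo $p$, the series $(1+\Xi)^b-1$ vanishes to order $p^n$. This gives \eqref{near}. If $e=0$, then also $\lambda(M_H)=\lambda_0$, and the equivalences follow.

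(a)$\Leftrightarrow$(i). Clearly (i) implies (a). Under (a), each prime factor of $g$ is associated to a distinguished polynomial in $\Xi$ over $\Lambda(H)$, and the degrees add up to $\lambda(M_H)$. So $M_f$ is torsion-free of this rank over $\Lambda(H)$. It has finite index in its reflexive hull, which is free.

Finally, let $\bullet\ne\star$ or $\bar w=+1$, so that $M=M_f$ by Theorem~\ref{A}. Then (f) restates (e), and (k) restates (d). Under (a), the module $M$ is zero or has depth two over the regular ring $\Lambda(H)$, so it is free. Thus (a) is equivalent to (l).
\end{proof}

\section{Proof of Theorem~\ref{C}}

\begin{proof}
Let $H=H_{ac}$. The module $X^\bs$ is finitely generated over $\Lambda(H)$ exactly when $\Upsilon$ does not divide $f$ modulo $p$. If $v\in\Sigma$ is split over $\Q$, then $\Upsilon$ does not divide $\Fr_v-1$ modulo $p$. Otherwise $\Fr_v\in H$, and the multiplicity of $\Upsilon$ is the index of $\overline{\langle\Fr_v\rangle}$ in $H$. This index is the number of primes of $K_{cyc}$ above $v$. The formula for $e$ now follows from Proposition~\ref{square} and Theorem~\ref{residual}.

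If (1) and (2) hold, then $|\Sigma|$ is even and $\bar w=w(E/K)$. So $\mu_G=0$ and $e=0$, and $X^\bs$ is finitely generated over $\Lambda(H)$. If (2) fails, then $\Upsilon$ divides $f$ modulo $p$, so $X^\bs$ is not finitely generated over $\Lambda(H)$. If in addition $\bullet\ne\star$ or $\bar w=+1$, the $\fM_H(G)$-property fails too, by Theorem~\ref{A}.

It remains to show that the property fails when $\bullet=\star$ and $w(E/K)=-1$. Take for $\bg$ the newform of $E$, so that $B$ is indefinite. Choose a homomorphism $J\to E$ over $\Q$ which is not divisible by $p$, and let $\alpha\ne0$ be its restriction to $J[p]$. Let $y_n\in E(K_n)$ be the image of $\jmath\cD_n$.

By Proposition~\ref{indefinite}, $\delta_ny_n\notin pE(K_n)$ for large $n$. As $E(K_n)[p]=0$, this point has infinite order. Its trace to $K_{n-1}$ is zero, so its conjugates generate a group of rank $p^n-p^{n-1}$. If $n$ has sign $\bullet$, Lemma~\ref{local}(a) shows that the Kummer classes of this group lie in the $H$-invariants of the $\bullet\bullet$-Selmer group. So $X^{\bullet\bullet}_H$ has infinite $\Z_p$-rank and is not $\Lambda$-torsion. Theorem~\ref{B} completes the proof.
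\end{proof}

\part{Applications}

\section{Classical and fine Selmer groups, and other $\Z_p$-extensions}

\begin{corollary}
The group $\mathrm{Sel}_{p^\infty}(E/\KK_\infty)$ is divisible, and $\mu_G(Y(E/\KK_\infty))=0$. For all but finitely many $\Z_p$-extensions $L_\infty/K$, the module $Y(E/L_\infty)$ and the duals of the two mixed signed Selmer groups over $L_\infty$ are finitely generated over $\Z_p$.
\end{corollary}

\begin{proof}
Since $X^{+-}$ is torsion, the torsion submodule of $\mathrm{Sel}_{p^\infty}(E/\KK_\infty)^\vee$ embeds into it \cite[Proposition~7.4]{KMS}. Also $Y(E/\KK_\infty)$ is a quotient of $X^{+-}$. So Theorem~\ref{A} gives the first assertion.

For mixed signs, only finitely many of the primes $\Upsilon$ divide $f$ modulo $p$. So for almost all $H$ the module $X^\bs_H$ is finitely generated over $\Z_p$, and $H\in\mathcal H^\bs$. This module is then dual to the signed Selmer group over $\KK_\infty^H$, and it surjects onto $Y(E/\KK_\infty^H)$.
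\end{proof}

\begin{corollary}
Let $\bar w=+1$ and $\epsilon=\pm$. Then $X^{\epsilon\epsilon}$ has the $\fM_{H_{cyc}}(G)$-property if and only if Kobayashi's $\epsilon$-Selmer groups over $\Q_{cyc}$ of $E$ and of its twist by $\eta$ both have $\mu$-invariant zero.
\end{corollary}

\begin{proof}
The module $X^{\epsilon\epsilon}_{H_{cyc}}$ is the direct sum of the duals of these two groups \cite[proof of Proposition~4.1]{KMS}. Apply condition (k) of Theorem~\ref{B}.
\end{proof}

Examples in which the property fails for one or two subgroups are given in \cite[\S20]{KMS}. The number of such subgroups is in fact unbounded.

\begin{corollary}
Let $\bullet\ne\star$ or $\bar w=+1$. The $\fM_H(G)$-property fails for $X^\bs$ whenever a prime of $\Sigma$ splits completely in $\KK_\infty^H$. For fixed $p$ and $K$ and any $r$, there is a curve $E$ for which it fails for $X^{+-}$ and at least $r$ subgroups $H$.
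\end{corollary}

\begin{proof}
If $\Fr_v\in H$, then $\Upsilon$ divides $\Fr_v-1$. The first claim follows from Proposition~\ref{square} and Theorems~\ref{A} and~\ref{B}.

By Chebotarev's theorem, choose split primes $v_1,\dots,v_r$ above distinct rational primes $\ell_i\ne p$, whose Frobenius elements lie in $r$ distinct subgroups $H$. By weak approximation, there is a Weierstrass equation over $\Q$ with good supersingular reduction at $p$ and split multiplicative reduction of type $I_p$ at each $\ell_i$. Then all the $v_i$ lie in $\Sigma$.
\end{proof}

\end{document}
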